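\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title[The nef cone of the moduli space of one-dimensional sheaves]{The nef cone of the moduli space of one-dimensional sheaves on a del Pezzo surface}
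\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathbf{M}$ be a moduli space of semistable one-dimensional sheaves on a del Pezzo surface. We give a single formula for the nef cone of $\mathbf{M}$, valid for every ample curve class of positive genus, every Euler characteristic and every polarization. The other classes of positive genus reduce to these by blowing down. The cone is rational polyhedral, with one exception. The proof combines a nefness criterion in terms of stable bundles with a covering estimate for the Picard lattice, which shows that only line bundles matter. The same method gives the nef determinant classes on any surface when the curve class is sufficiently ample.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bayer and Macr\`i \cite{BM1}, Bridgeland stability has been the main source of nef divisors on moduli spaces of sheaves on surfaces. For one-dimensional sheaves on $\PP^2$, the moduli space has Picard number two (\cite{LP1}) and one ray of the nef cone comes from the support map. Choi and Chung \cite{CC} found the other ray for the Hilbert polynomial $dm+1$, and Woolf \cite{W} found it for every Hilbert polynomial. In this paper, we determine the whole nef cone on every del Pezzo surface, where its dimension can be as large as ten.

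Let $S$ be a smooth complex projective surface with canonical class $K$. Fix a nonzero effective divisor class $\beta$ of arithmetic genus $g$ and an integer $n$. For $\xi\in N^1(S)_\RR$, put
$$
\chi_\xi(G):=\int_S \ch(G)\,e^{-\xi}\,\mathrm{Td}(S).
$$
If $G$ is a torsion sheaf, then $\chi_\xi(G)=\chi(G)-\xi\cdot c_1(G)$. A pure one-dimensional sheaf $F$ is \emph{$\xi$-semistable} (resp.\ \emph{$\xi$-stable}) if $\chi_\xi(F)=0$ and $\chi_\xi(G)\le0$ (resp.\ $<0$) for all nonzero proper subsheaves $G$. We fix a rational point $\eta$ of
$$
\Xi:=\{\xi\in N^1(S)_\RR \mid \xi\cdot\beta=n\}
$$
and denote by $\bM=\bM_\eta(\beta,n)$ the projective moduli space of $\eta$-semistable sheaves with determinant $\beta$ and Euler characteristic $n$. Simpson stability for a polarization $H$ is the case $\eta=nH/(H\cdot\beta)$, and every $\eta$ takes this form after twisting by a sufficiently ample line bundle. Strictly semistable sheaves are allowed.

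Let $v$ be the class of these sheaves in the numerical Grothendieck group $\mathrm K(S)$, and let $v^\perp\subset \mathrm K(S)_\RR$ be defined by $\chi(w\cdot v)=0$. For a family $\cF$ on $T\times S$, with projections $p$ to $T$ and $q$ to $S$, the determinant class of $w$ is $\lambda(w)=c_1(p_!(\cF\otimes q^*w))$ (\cite[Chapter 8]{HL}). Identifying a class with its Chern character, we put
$$
A:=\lambda(\cO_{pt}),\qquad D_\xi:=-\lambda(e^{-\xi})\quad(\xi\in\Xi).
$$
Thus $A$ is the pull-back of $\cO(1)$ under the Fitting map $\bM\to|\beta|$.

\begin{defi}
A divisor class is \emph{prime} if it contains a reduced and irreducible curve. Let $\Gamma$ be the set of classes $\gamma$ such that both $\gamma$ and $\beta-\gamma$ are prime. We define
\begin{align*}
\Pi&:=\{\xi\in\Xi\mid \xi\cdot\gamma\ge\lfloor\eta\cdot\gamma\rfloor\text{ for all }\gamma\in\Gamma\},\\
\cL&:=\{L\in\Pic(S)\mid 0\le n+g-1-L\cdot\beta\le\beta^2\},\\
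\Phi(\xi)&:=\max_{L\in\cL}\chi_\xi(L)=\chi(\cO_S)+\tfrac12\max_{L\in\cL}\,(L-\xi)\cdot(L-\xi-K).
\end{align*}
\end{defi}

For ample $\beta$, the set $\cL$ contains a multiple of $\beta$, and the maximum exists by the Hodge index theorem. Our main result is the following formula.

\begin{theo}\label{mainthm}
Let $S$ be a del Pezzo surface and $\beta$ an ample class with $g\ge1$. For every $n$ and $\eta$, the nef cone of $\bM$ is generated by $A$ and the divisors
$$
B_\xi:=D_\xi+\Phi(\xi)A,\qquad \xi\in\Pi.
$$
It is rational polyhedral, except when $K^2=1$ and $\beta=-K$.
\end{theo}

Ampleness is not a real restriction. A nonempty moduli space for any class with $g\ge1$ is isomorphic to one for an ample class on a blow-down of $S$ (Proposition \ref{blowdown}). For other surfaces, we prove the following.

\begin{theo}\label{general}
Let $S$ be any smooth projective surface and $\beta$ a very ample class with $g\ge1$. Assume one of the following:
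\begin{enumerate}
\item[(a)] $S$ has Picard number one;
\item[(b)] $S$ is rational and $K^2\ge1$;
\item[(c)] $\beta-m_0H_0$ is nef, where $H_0$ is an ample divisor and $m_0$ is a constant depending only on $(S,H_0)$.
\end{enumerate}
In cases {\rm(b)} and {\rm(c)}, assume also that all sheaves in $\bM$ are stable. Let $\Pi'$ be the set of $\xi\in\Xi$ for which every sheaf in $\bM$ is $\xi$-semistable. Then the cone of nef classes in $\lambda(v^\perp)$ is generated by $A$ and the $B_\xi$ with $\xi\in\Pi'$.
\end{theo}

Theorem \ref{general} concerns determinant classes only, and we do not claim that they span $N^1(\bM)$. The formula can fail if none of (a)--(c) holds (Remark \ref{k3}).

The proof of Theorem \ref{mainthm} has four steps. First, test curves show that the nef cone is no larger than stated. Next, we prove on any surface that $D_\xi+sA$ is nef for $\xi\in\Pi'$, provided $\chi_\xi(V)\le s\rk V$ for all stable bundles $V$ whose degree lies in a certain interval. Then we show that $\Pi\subset\Pi'$ by studying the reducible members of $|\beta|$. Finally, we show that the inequalities for line bundles imply those for higher rank. This is easy for large $\beta$. To reach every $\beta$, we estimate a covering radius attached to the Picard lattice (Lemma \ref{cover}).

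\begin{rema}
On $\PP^2$, Theorem \ref{mainthm} recovers the results of \cite{CC,W} (Example \ref{plane}); for the later walls there, see \cite{BMW,LZ}. On the quadric surface, Chung and Moon \cite{CM} studied the birational geometry for the class $(2,3)$. Si and Zhang \cite{SZ} bounded the Picard number from below for sufficiently positive $\beta$. For K3 surfaces the nef cone is known by \cite[\S12]{BM2}, and the inequality defining $\cL$ is the counterpart of the condition $|(\mathbf v,\mathbf a)|\le \mathbf v^2/2$ in that paper. For sheaves of positive rank, destabilizing objects of large rank are excluded asymptotically in \cite{BHL,CH}. We know of no earlier formula for general $\beta$ on a del Pezzo surface other than $\PP^2$.

Two of our three test curves are modelled on those of \cite{CC,W}. The proof of Proposition \ref{positivity} adapts that of the Positivity Lemma in \cite{BM1}, although it needs only a tilted heart and no stability condition.
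\end{rema}

In \S3, we treat non-ample classes, prove Theorem \ref{general}, and work out the cone on the plane and on the quadric.

\section{Proof of Theorem \ref{mainthm}}

In this section $\beta$ is ample. The surface $S$ is arbitrary in \S\ref{sec:test} and \S\ref{sec:pos}, and is a del Pezzo surface afterwards.

\subsection{Test curves}\label{sec:test}
By a \emph{test family} we mean a flat family $\cF$ of sheaves in $\bM$ over a smooth connected projective curve $T$. For $w\in v^\perp$ the class $p_!(\cF\otimes q^*w)$ has rank zero, so its degree equals its Euler characteristic. Hence
\begin{equation}\label{degree}
\lambda(w)\cdot T=\chi(w\cdot q_!\cF),\qquad (D_\xi+sA)\cdot T=s\rk(q_!\cF)-\chi_\xi(q_!\cF).
\end{equation}
We call $\lambda(w)$ \emph{nef} if its degree is nonnegative on every test family. By Langton's theorem (\cite[Theorem 2.B.1]{HL}), every curve in $\bM$ is dominated by the base of a test family. So this is the usual notion whenever $\lambda(w)$ descends to $\bM$.

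\begin{lemm}\label{test}
\begin{enumerate}
\item If $|\beta|$ has a smooth member, there is a test family with $\lambda(w)\cdot T=-g\rk(w)$.
\item Suppose that $|\beta|$ contains a pencil of integral curves with $\beta^2$ distinct base points. For every $L\in\cL$, there is a test family with $q_!\cF=[L]$.
\item Let $F_1,F_2$ be sheaves with $[F_1]+[F_2]=v$, and let $\xi\in\Xi$ satisfy $\chi_\xi(F_1)=-\epsilon\le0$. Suppose that $\chi_\xi\le-\epsilon$ on nonzero subsheaves of $F_1$ and that $\chi_\xi\le0$ on proper subsheaves of $F_2$. Then a line in $\PP\Ext^1(F_2,F_1)$ parameterizes a family of $\xi$-semistable sheaves with $q_!\cF=v+[F_1]$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $F$ be a line bundle with $\chi(F)=n+1$ on a smooth curve $C\in|\beta|$. Take $T=C$ and $\cF=q^*F\otimes\cO_{C\times C}(-\Delta_C)$, where $\Delta_C$ is the diagonal. Then $q_!\cF=(1-g)[F]-[F]=-g(v+[\cO_{pt}])$.

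(2) The total space $X\subset\PP^1\times S$ of the pencil is the blow-up of $S$ at the base points. Put $j=n+g-1-L\cdot\beta$, so that $0\le j\le\beta^2$. Let $Z$ be the sum of $j$ distinct exceptional curves and $\cF=q^*L\otimes\cO_X(Z)$. The fibers of $\cF$ are line bundles of Euler characteristic $n$ on integral curves, so they are stable. Moreover $Rq_*\cF=L$.

(3) Let $G$ be a subsheaf of a nonsplit extension, $G_1=G\cap F_1$, and $G_2$ the image of $G$ in $F_2$. If $G_2\ne F_2$, then $\chi_\xi(G_1)$ and $\chi_\xi(G_2)$ are nonpositive. If $G_2=F_2$, then $G_1\neq0$ and $\chi_\xi(G)\le-\epsilon+\epsilon$. So the extension is semistable. The family is an extension of $\cO\boxtimes F_2$ by $\cO(1)\boxtimes F_1$, whence $q_!\cF=2[F_1]+[F_2]$.
\end{proof}

\begin{coro}\label{upper}
Suppose that $g\ge1$ and that test families as in {\rm(1)} and {\rm(2)} exist. If $\lambda(w)$ is nef, then either $w$ is a nonnegative multiple of $[\cO_{pt}]$, or $\rk w<0$ and $\lambda(w)$ is a positive multiple of $D_\xi+sA$ with $\xi\in\Xi$ and $s\ge\Phi(\xi)$.
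\end{coro}

\begin{proof}
By (1), $\rk w\le0$. If $\rk w<0$, then $\lambda(w)$ is a positive multiple of some $D_\xi+sA$, and (2) gives $s\ge\chi_\xi(L)$ for all $L\in\cL$. If $\rk w=0$, then $c_1(w)\cdot\beta=0$ and $\chi(w)+c_1(w)\cdot L\ge0$ for all $L\in\cL$. Since $\cL$ is invariant under translation by the lattice $\beta^\perp$, we get $c_1(w)=0$ and $\chi(w)\ge0$.
\end{proof}

We have $\dim\Ext^1(F_2,F_1)\ge-\chi(F_2,F_1)=c_1(F_1)\cdot c_1(F_2)$. The following standard observation will provide the lines needed in (3).

\begin{lemm}\label{connected}
Let $\beta=\gamma+\gamma'$, where $\gamma,\gamma'$ are nonzero and effective. Then $\gamma\cdot\gamma'\ge2$, except in the following two cases, where $\gamma\cdot\gamma'=1$:
\begin{enumerate}
\item[(i)] $\gamma^2=0$ and $\beta\cdot\gamma=1$, possibly after exchanging $\gamma$ and $\gamma'$;
\item[(ii)] $\gamma\equiv\gamma'$ and $\gamma^2=1$, so that $g=2p_a(\gamma)$.
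\end{enumerate}
\end{lemm}

\begin{proof}
If $\gamma\cdot\gamma'\le1$, then $\gamma^2=\beta\cdot\gamma-\gamma\cdot\gamma'\ge0$, and likewise for $\gamma'$. If one of the squares vanishes, we are in case (i). Otherwise the Hodge index theorem gives case (ii).
\end{proof}

\subsection{A criterion for nefness}\label{sec:pos}
Fix $\xi\in\Xi$, and define
$$
\deg G:=\beta\cdot\bigl(c_1(G)-\rk(G)(\xi+\tfrac12K)\bigr)\in\tfrac12\ZZ.
$$
We call a vector bundle $V$ \emph{admissible} if it is slope stable with respect to $\beta$ and $|\deg V|\le\beta^2/2$. The admissible line bundles are exactly the elements of $\cL$.

\begin{prop}\label{positivity}
Let $s\in\RR$ satisfy $\chi_\xi(V)\le s\rk V$ for every admissible bundle $V$. Then $(D_\xi+sA)\cdot T\ge0$ for every test family whose members are $\xi$-semistable.
\end{prop}

\begin{proof}
Put $\nu=\chi_\xi-s\rk$. By \eqref{degree}, we must show that $\nu(q_!\cF)\le0$.

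Let $\cT$ consist of the sheaves whose nonzero torsion free quotients all have positive degree. Let $\cN$ consist of the torsion free sheaves whose subsheaves all have nonpositive degree. These form a torsion pair, and we let $\cA=\langle\cN[1],\cT\rangle$ be the tilted abelian category. The degree is nonnegative on $\cA$, and a subobject in $\cA$ of a sheaf is a sheaf in $\cT$.

\medskip
\textbf{Step 1.} \emph{If $F$ is $\xi$-semistable of class $v$ and $G$ is a nonzero subobject of $F$ in $\cA$, then $\deg G>0$ and $\nu(G)\le0$.}

There is an exact sequence of sheaves $0\to P\to G\to F\to Q\to0$ with $P\in\cN$. The torsion subsheaf $G_0$ of $G$ embeds in $F$. If $\deg G=0$, then $G$ is zero-dimensional, contrary to the purity of $F$. Next, we have
$$
\deg G+|\deg P|+\deg Q=\beta^2,
$$
so $\deg G\le\beta^2/2$ or $|\deg P|\le\beta^2/2$.

In the first case, refine the Harder--Narasimhan filtration of $G/G_0$ to one with torsion free slope stable factors. These factors have positive degrees whose sum is at most $\beta^2/2$, so their double duals are admissible. Passing to the double dual does not decrease $\nu$. Hence $\nu(G/G_0)\le0$, while $\nu(G_0)\le0$ by semistability. In the second case, the stable factors of $P$ have nonpositive degrees, and the same argument gives $\nu(P)\le0$. Also $\nu(G/P)\le0$, because $G/P$ is a subsheaf of $F$.

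\medskip
\textbf{Step 2.} \emph{Fix $t_0\in T$ and put $V_m=q_*(\cF\otimes p^*\cO(mt_0))$. For $m\gg0$, we have $\nu(V_m)=\nu(q_!\cF)$ and $V_m\in\cT$.}

For large $m$ the higher direct images vanish. Then $[V_m]=q_!\cF+mv$, which gives the first claim, and $V_{m+1}/V_m\cong\cF_{t_0}$. Let $W_m\in\cN$ be the quotient of $V_m$ given by the torsion pair. The induced maps $W_m\to W_{m+1}$ are generically surjective, so the ranks stabilize and the maps become injective. From then on, the degrees are nondecreasing and nonpositive, so they stabilize too. Thus the bundle $W=W_m^{\vee\vee}$ is independent of $m\gg0$. By Serre duality and the two Leray spectral sequences,
$$
\Hom(V_m,W)^*=H^2(V_m\otimes W^\vee(K))=H^1\bigl(T,R^1p_*(\cF\otimes q^*W^\vee(K))(mt_0)\bigr).
$$
This vanishes for $m\gg0$. Hence $W=0$.

\medskip
\textbf{Step 3.} Fix a large $m$ and suppose that $\nu(V_m)>0$. Among the subobjects $G$ of $V_m$ in $\cA$ with $\nu(G)>0$, choose one of least degree. The adjoint map $q^*G\to\cF$ is nonzero. As $\cF$ is flat over $T$, its restriction $G\to\cF_t$ is nonzero for general $t$. Let $G'$ and $I$ be the kernel and the image of this map in $\cA$. By Step 1, $\deg I>0$ and $\nu(I)\le0$. Thus $\nu(G')>0$ and $\deg G'<\deg G$, a contradiction.
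\end{proof}

We now restate the hypothesis for $s=\Phi(\xi)$. For a bundle $V$ of rank $r$, put
$$
y(V)=\frac{c_1(V)}r-\xi-\frac K2,\qquad \Delta(V)=\frac{c_1(V)^2}{2r^2}-\frac{\ch_2(V)}r,
$$
and let $\Psi=\max_{L\in\cL}y(L)^2$. Then $\chi_\xi(V)/r=\frac12y(V)^2-\Delta(V)+\chi(\cO_S)-\frac18K^2$. So Proposition \ref{positivity} applies to $B_\xi$ as soon as
\begin{equation}\label{goal}
y(V)^2-2\Delta(V)\le\Psi\quad\text{for all admissible $V$ of rank $r\ge2$.}
\end{equation}
For such $V$, the Hodge index theorem gives
\begin{equation}\label{hodge}
y(V)^2\le\frac{(\deg V)^2}{r^2\beta^2}\le\frac{\beta^2}{4r^2}.
\end{equation}

To bound $\Psi$ from below, let $\Lambda$ be the lattice of divisors modulo numerical equivalence. For $x\in\Lambda_\RR$ with $x\cdot\beta\in\ZZ$, put
$$
J(x)=\min\Bigl\{\sum_{i=1}^{\beta^2}k_i^2\Bigm| k_i\in\ZZ,\ \sum k_i=x\cdot\beta\Bigr\}-x^2,
\qquad
\delta(\beta)=\sup_x\,\inf_{l\in\Lambda}J(x+l).
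$$
We have $J(-x)=J(x)=J(x+\beta)$, and $J(x)=|x\cdot\beta|-x^2$ if $|x\cdot\beta|\le\beta^2$. Let $x\in\Lambda-\xi-\frac12(K+\beta)$, translated by a multiple of $\beta$ so that $0\le x\cdot\beta\le\beta^2$. Then $x-\frac12\beta=y(L)$ for some $L\in\cL$, and $y(L)^2=\frac14\beta^2-J(x)$. Therefore
\begin{equation}\label{psi}
\Psi\ge\tfrac14\beta^2-\delta(\beta).
\end{equation}

\subsection{Reducible curves and change of stability}
For the rest of \S2, $S$ is a del Pezzo surface and $g\ge1$. We use the following standard facts (cf.\ \cite{Ha}).
\begin{itemize}
\item The only curves of negative self-intersection are $(-1)$-curves.
\item A nonzero nef class is either big or a multiple of a \emph{conic class} $f$, that is, the fiber class of a conic bundle.
\item A nef and big class contains a smooth connected curve. It is base point free unless it equals $-K$ and $K^2=1$.
\item The prime classes are the $(-1)$-curves, the conic classes, and the nef and big classes. They satisfy $\dim|\gamma|=\frac12\gamma\cdot(\gamma-K)$.
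\end{itemize}

The adjoint class $N:=\beta+K$ is effective, since $h^0(N)=g$. It is nonnegative on $(-1)$-curves, so it is nef. In particular $\beta\cdot f\ge2$ for every conic class, and case (i) of Lemma \ref{connected} does not occur. In case (ii) we get $-K\cdot\gamma=1$, so $K^2=1$ and $\gamma=\gamma'=-K$ by the Hodge index theorem.

\begin{lemm}\label{span}
Let $\beta=\beta_1+\dots+\beta_k$ with all $\beta_i$ prime. Let $U\subset N^1(S)_\RR$ be spanned by $\beta$ and by those partial sums $\sum_{i\in I}\beta_i$ which belong to $\Gamma$. Then every $\beta_i$ lies in $U$.
\end{lemm}

\begin{proof}
We may assume $k\ge3$. Fix $i$, and let $E_j$ run over the $(-1)$-curves with $a_j:=-(\beta-\beta_i)\cdot E_j>0$. The sum of two distinct $(-1)$-curves which meet is nef, so the $E_j$ are disjoint. Each $E_j$ occurs at least $a_j$ times among the summands of $\beta-\beta_i$. Thus
$$
P=\beta-\beta_i-\sum a_jE_j
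$$
is a partial sum with $P\cdot E_j=0$. It is nef: a $(-1)$-curve negative on $P$ would be disjoint from all $E_j$, and hence negative on $\beta-\beta_i$.

The class $\gamma=\beta-P$ is prime. This is clear if there is no $E_j$. Otherwise $\gamma\cdot E_j=\beta\cdot E_j>0$, and $\beta_i\cdot E_j=\beta\cdot E_j+a_j\ge2$ gives $\gamma\cdot\beta_i>0$. So $\gamma$ is nef and big.

We claim that $\gamma\in U$. This holds if $P$ is zero or prime, so let $P=mf$ with $m\ge2$. Every summand of $P$ is $f$ or a component of a singular fiber. If one component of a fiber occurs, so does the other, since $P$ is nef. Hence $f$ is a partial sum. As $\gamma\cdot f=\beta\cdot f\ge2$, the class $\beta-f=\gamma+(m-1)f$ is nef and big. So $f\in U$, which proves the claim.

We have shown that $\beta_i+\sum a_jE_j\in U$. It therefore suffices to treat the case where $\beta_i=E$ is a $(-1)$-curve. The class $\beta-E-E_j$ is nonzero and effective, so Lemma \ref{connected} gives
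$$
1\le(\beta-E-E_j)\cdot(E+E_j)=\beta\cdot E+\beta\cdot E_j-2(E\cdot E_j-1)\le\beta\cdot E-\beta\cdot E_j .
$$
We conclude by induction on $\beta\cdot E$.
\end{proof}

\begin{coro}\label{pencil}
For every $L\in\cL$, there is a test family with $q_!\cF=[L]$.
\end{coro}

\begin{proof}
A general pencil in $|\beta|$ has $\beta^2$ distinct base points. Apply Lemma \ref{span} to the components of a non-integral curve in $|\beta|$, repeated with multiplicity. If they are not all proportional to $\beta$, some partial sum lies in $\Gamma$. If they are, then they are ample and the same holds. So the non-integral locus is the union of the images of $|\gamma|\times|\beta-\gamma|$ for $\gamma\in\Gamma$. These have codimension $\gamma\cdot(\beta-\gamma)$. Hence Lemma \ref{test}(2) applies unless $K^2=1$ and $\beta=-2K$.

In that case, the sums of two anticanonical curves form a plane in $|\beta|=\PP^3$. A general pencil has exactly one non-integral member $C_1+C_2$. The two components meet transversally at one point, and each contains two of the four base points. In the proof of Lemma \ref{test}(2), distribute the $j$ chosen points as evenly as possible between $C_1$ and $C_2$. For the resulting line bundle $F$ on $C_1+C_2$, the two numbers $\chi_\eta(F|_{C_i})$ have sum $1$ and differ by at most $1$. So both are nonnegative, and $F$ is semistable.
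\end{proof}

\begin{lemm}\label{stableprime}
If $G$ is $\xi$-stable for some $\xi\in N^1(S)_\RR$, then $c_1(G)$ is prime.
\end{lemm}

\begin{proof}
Suppose that $c_1(G)\cdot E<0$ for a $(-1)$-curve $E$. Choose $k$ with $0\le\chi_\xi(\cO_E(k))<1$. Then $\chi(\cO_E(k),G)>0$, while $\Ext^2(\cO_E(k),G)=\Hom(G,\cO_E(k-1))^*=0$. So $\cO_E(k)$ embeds in $G$, and equals $G$ by stability.

It remains to show that $c_1(G)=mf$ implies $m=1$. Being simple, $G$ is supported scheme-theoretically on one fiber of the conic bundle. If the fiber is smooth, $G$ is a line bundle on it. If the fiber is $E+E'$, then $G$ is an extension of a sum of $m$ line bundles on $E'$ by a sum of $m$ line bundles on $E$. The extension class is a scalar $m\times m$ matrix. Automorphisms of the two sums realize all triangular row and column operations. These bring the matrix to a form with at most one nonzero entry in each row and column. Since $G$ is indecomposable, $m=1$.
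\end{proof}

\begin{prop}\label{chamber}
If $\xi\in\Pi$, then every sheaf in $\bM$ is $\xi$-semistable. If $\xi\in\Xi\setminus\Pi$, then $D_\xi+sA$ is not nef for any $s$.
\end{prop}

\begin{proof}
Let $\xi\in\Pi$ and $\xi_t=(1-t)\eta+t\xi$. As $\Gamma$ is invariant under $\gamma\mapsto\beta-\gamma$, we have $\lfloor\eta\cdot\gamma\rfloor\le\xi\cdot\gamma\le\lceil\eta\cdot\gamma\rceil$ for $\gamma\in\Gamma$. Hence, for $0\le t<1$, the number $\xi_t\cdot\gamma$ can be an integer only if $(\xi-\eta)\cdot\gamma=0$.

Suppose that $F\in\bM$ is $\xi_t$-semistable for some $t<1$, with $\xi_t$-stable factors $G_i$. The classes $c_1(G_i)$ are prime, and $\xi_t\cdot c_1(G_i)=\chi(G_i)\in\ZZ$. By Lemma \ref{span}, $(\xi-\eta)\cdot c_1(G_i)=0$ for all $i$. So a subsheaf $G\subset F$ with $\chi_{\xi_t}(G)=0$ has $\chi_{\xi_{t'}}(G)=0$ for all $t'$. The subsheaves of $F$ have only finitely many first Chern classes, so $F$ is $\xi_{t'}$-semistable for $t'$ near $t$. Semistability is also a closed condition on $t$. Therefore it holds on all of $[0,1]$.

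Now let $\xi\cdot\gamma<\lfloor\eta\cdot\gamma\rfloor$ for some $\gamma\in\Gamma$. Then $\gamma\neq\beta/2$, so $\gamma\cdot(\beta-\gamma)\ge2$. Choose line bundles $F_1$ and $F_2$ on integral curves of classes $\gamma$ and $\beta-\gamma$, with $\chi(F_1)=\lfloor\eta\cdot\gamma\rfloor$ and $\chi(F_2)=n-\chi(F_1)$. Lemma \ref{test}(3) applies at $\eta$, with $0\le\epsilon<1$. On the resulting test family, $D_\xi+sA$ has degree $\xi\cdot\gamma-\lfloor\eta\cdot\gamma\rfloor<0$.
\end{proof}

\subsection{Bundles of higher rank}
We now prove \eqref{goal}. The main point is the following estimate.

\begin{lemm}\label{cover}
We have $\delta(\beta)\le\frac3{16}(\beta^2+4)$, unless $K^2=1$ and $\beta$ is $-K$ or $-2K$. In these two cases, $\delta(\beta)\le\frac14(\beta^2+3)$.
\end{lemm}

\begin{proof}
We begin with three observations.

First, suppose $\beta^2\ge2$. Enlarge $\Lambda$ to an orthogonal sum $\Lambda\oplus\ZZ E$ with $E^2=-1$, and let $\tilde J$ be the function attached to $\beta-E$. For $b\in\ZZ$, taking $k_{\beta^2}=-b$ in the definition of $J$ shows that $J(x)\le\tilde J(x+bE)$. Hence
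\begin{equation}\label{mono}
\delta(\beta)\le\delta(\beta-E).
\end{equation}

Second, let $f$ be a primitive isotropic vector with $e=f\cdot\beta>0$. Put $t=x\cdot f$ and $u=x\cdot\beta$. Let $z$ be the projection of $x$ to $\langle f,\beta\rangle^\perp$, and write $|z|^2=-z^2$. If $|u|\le\beta^2$, then
\begin{equation}\label{cusp}
J(x)=|u|-\frac{2tu}e+\frac{t^2\beta^2}{e^2}+|z|^2.
\end{equation}
The lattice is unimodular, so we can change $t$ by any integer by translating $x$. Keeping $t$ fixed, we can change $z$ by any vector of a lattice isometric to $f^\perp/\ZZ f$. Keeping $t$ and $z$ fixed, we can change $u$ by any multiple of $e$.

Third, let $b\in\RR^j$ and $\sigma\in\sum b_i+\ZZ$. After translating $b$ by a vector of $\ZZ^j$, we may assume
\begin{equation}\label{round}
\sum b_i=\sigma,\qquad\sum b_i^2\le\frac j4+\frac{\sigma^2}j.
\end{equation}
Indeed, the shortest translate with sum $\sigma$ has all its entries in an interval of length one, so their variance is at most $\frac14$.

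Now blow up $K^2-1$ general points of $S$ and subtract the exceptional curves from $\beta$. This replaces $N$ by its pull-back. By \eqref{mono}, it suffices to bound $\delta$ on the new surface, so we assume $K^2=1$. Put $\kappa=-K\cdot N$, so that $\beta^2=1+2\kappa+N^2$. Choose a blow-down to $\PP^2$ whose line class $h$ minimizes $N\cdot h$. Comparing with a quadratic Cremona transformation, we get
\begin{equation}\label{standard}
N=ah-\sum_{i=1}^8m_iE_i,\qquad m_1\ge\dots\ge m_8\ge0,\qquad a\ge m_1+m_2+m_3.
\end{equation}
Recall that $\Lambda=\ZZ K\oplus K^\perp$ and that $K^\perp$ is the negative of the root lattice $\mathbf E_8$, whose covering radius is $1$ (\cite[Chapter 4]{CS}).

\medskip
\textbf{Case 1.} $N=0$. We can arrange $x\cdot\beta=0$ and $-x^2\le1$, so $\delta\le1$. This is the first exceptional bound. If the original surface had $K^2\ge2$, then $1\le\frac3{16}(\beta^2+4)$ for the original class.

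\medskip
\textbf{Case 2.} $m_3\ge1$. A class satisfying the inequalities \eqref{standard} is a nonnegative integral combination of $h$, $h-E_1$, $2h-E_1-E_2$ and the classes $3h-E_1-\dots-E_i$. So it is effective. This applies to $N+K-\sum_{m_i=0}E_i$, and hence $N\cdot(N+K)\ge0$. Together with the Hodge index theorem, this gives $\kappa\le N^2\le\kappa^2$.

Apply \eqref{mono} once more. Then $\beta-E=f+N$, where $f=-K-E$ is isotropic, $f^\perp/\ZZ f\cong K^\perp$ and $e=\kappa$. Arrange successively $|t|\le\frac12$, $|z|\le1$ and $|u|\le\frac\kappa2$, with $tu\ge0$ if $|u|=\frac\kappa2$. By \eqref{cusp},
$$
\tilde J\le1+|u|-\frac{2tu}\kappa+t^2\Bigl(\frac2\kappa+\frac{N^2}{\kappa^2}\Bigr).
$$
Suppose $\kappa$ is even. Then the last term is at most $2t^2\le|t|$. Both for $|u|=\frac\kappa2$ and for $|u|\le\frac\kappa2-1$, we obtain
$$
\tilde J\le1+\frac\kappa2\le\frac{15+9\kappa}{16}\le\frac3{16}(\beta^2+4).
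$$
Suppose $\kappa$ is odd. Then $|u|\le\frac{\kappa-1}2$, and so $\tilde J\le1+\frac\kappa2+\frac{N^2}{4\kappa^2}$. The required bound follows from $2\kappa+1\le N^2(3-4/\kappa^2)$, which holds for $N^2\ge\kappa\ge3$. If $\kappa=1$, then $N=-K$. This class is ample, so no point was blown up in the reduction to $K^2=1$. We get $\delta(-2K)\le\frac74$, the second exceptional bound.

\medskip
In the remaining cases $m_3=0$ and $N\ne0$. We take $f=h-E_1$, so that $e=a-m_1+2\ge2$. Let $z_2,\dots,z_8$ be the coordinates of $z$ in the orthonormal basis $E_i-\frac{m_i+1}ef$. For $i\ge2$, adding $E_i$ to $x$ fixes $t$, raises $z_i$ by $1$, and raises $u$ by $m_i+1$.

\medskip
\textbf{Case 3.} $e\ge3$. Since $m_2\le\min(m_1,e-2)$, we have
$$
\beta^2=e(e+2m_1+2)-(m_2+1)^2-6\ge e^2+2e-7+em_1.
$$
So $\beta^2\ge e^2$ unless $N=h$. Arrange $|t|\le\frac12$ and $|z_2|\le\frac12$. The condition $u\equiv0\pmod e$ prescribes $\sigma=z_3+\dots+z_8$ modulo $e$. Choose $|\sigma|\le\frac e2$, apply \eqref{round} with $j=6$, and add a multiple of $f$ to get $u=0$. Then
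$$
J\le\frac{\beta^2}{4e^2}+\frac74+\frac{e^2}{24}.
$$
If $\beta^2\ge e^2$, this is at most $\frac3{16}(\beta^2+4)$, because $\frac3{16}e^2-\frac14\ge1+\frac{e^2}{24}$ for $e\ge3$.

If $N=h$, then $\beta=4h-\sum E_i$ and $\beta^2=8$. Write $x=ch-\sum b_iE_i$ with $|c|\le\frac12$, and apply \eqref{round} with $j=8$ and $\sigma=4c$. Then $x\cdot\beta=0$ and $J\le2+c^2\le\frac94$, as required.

\medskip
\textbf{Case 4.} $e=2$. Here $N=af$, $\beta^2=1+4a\ge5$, and $z_i=\frac t2-x\cdot E_i$. Replacing $x$ by $-x$ if necessary, arrange $0\le t\le\frac12$. Let $d_i$ be the distance from $z_i$ to $\ZZ$, and let $d=\max d_i$. We compare two translates of $x$.

For the first, arrange $|z_i|=d_i$. If $u$ is odd, change one coordinate of absolute value $d$ into one of absolute value $1-d$. We can then make $u=0$, and the value of $J$ is at most
$$
J_1=\tfrac14t^2\beta^2+\sum d_i^2+1-2d.
$$
For the second, replace $t$ by $t-1$. This shifts each $z_i$ by $\frac12$ modulo $\ZZ$. Arrange $|z_i|=\frac12-d_i$ and $u\in\{0,-1\}$. The value of $J$ is then at most
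$$
J_2=t+\tfrac14(1-t)^2\beta^2+\sum(\tfrac12-d_i)^2.
$$
If $\sum d_i\le1$, then $\sum d_i^2\le d$ and $J_1\le\frac1{16}\beta^2+1$. If $\sum d_i\geq1$, then $\sum d_i(1-2d_i)\ge1-2d$, and so
$$
J_1+J_2\le\tfrac14\beta^2+t\bigl(1-\tfrac12(1-t)\beta^2\bigr)+\tfrac74\le\tfrac14(\beta^2+7).
$$
In both cases $\min(J_1,J_2)\le\frac3{16}(\beta^2+4)$.
\end{proof}

\begin{prop}\label{rankone}
The inequality \eqref{goal} holds for every $\xi\in\Xi$.
\end{prop}

\begin{proof}
Since $V$ is stable and $K\cdot\beta<0$, we have $r^2(1-2\Delta(V))=\chi(V,V)\le1$. With \eqref{hodge}, this gives
\begin{equation}\label{higher}
y(V)^2-2\Delta(V)\le\frac{\beta^2+4}{4r^2}-1.
\end{equation}
Outside the two exceptional cases, \eqref{psi} and Lemma \ref{cover} give $\Psi\ge\frac1{16}(\beta^2+4)-1$, and we are done.

In the exceptional cases, $\Psi\ge-\frac34$ and $\beta^2\le4$. For $r\ge3$, the right side of \eqref{higher} is at most $-\frac79$. So let $r=2$. Then $8\Delta(V)=4c_2-c_1^2\ge3$, and \eqref{hodge} settles the case $\deg V=0$. If $\beta=-K$, then $\deg V$ is an integer of absolute value at most $\frac12$, so there is no other case.

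If $\beta=-2K$, then $\deg V=2(1-n-K\cdot c_1)$, and the case $\deg V=\pm2$ remains. Here $y(V)^2\le\frac14$ and $c_1^2\equiv K\cdot c_1\equiv n\pmod 2$. If $n$ is even, then $2\Delta(V)\ge1$, which suffices. If $n$ is odd, then $(\xi+\frac12K)\cdot K\in\ZZ$. So there is a line bundle $L$ with $y(L)=-K+z$, where $z\cdot K=0$ and $z^2\ge-1$. It lies in $\cL$, and hence $\Psi\ge0>\frac14-\frac34$.
\end{proof}

\subsection{Nef cone of the space $\bM$}
It remains to show that every divisor on $\bM$ is numerically a determinant class. We use the diagonal method of Ellingsrud--Str\o mme \cite{ES} and Beauville \cite{Be}. For the moduli stack on $\PP^2$, compare \cite{KLMP}.

\begin{lemm}\label{picard}
Let $W\subset v^\perp$ be the subspace orthogonal to all stable factors of sheaves in $\bM$. Then $\lambda$ induces a surjection $W\to N^1(\bM)_\RR$. Moreover, $W$ contains every $w\in v^\perp$ for which $\lambda(w)$ is nef.
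\end{lemm}

\begin{proof}
The subspace $W$ is rational. The automorphism group of a polystable sheaf $\bigoplus G_i^{\oplus a_i}$ acts on the determinant line of $w\in \mathrm K(S)$ by $\prod\det_i^{\chi(w\cdot G_i)}$. For $w\in W$ this action is trivial, so the determinant line bundle descends to $\bM$ by Kempf's lemma (\cite[Th\'eor\`eme 2.3]{DN}).

Let $G\oplus G'$ be polystable, with $G$ stable. The test families $(\cO_{\PP^1}(\pm1)\boxtimes G)\oplus(\cO_{\PP^1}\boxtimes G')$ map to a point of $\bM$, and $\lambda(w)$ has degree $\pm\chi(w\cdot G)$ on them. This proves the last assertion. It also reduces surjectivity to the following claim: for each $\ell\in\Pic(\bM)$, there is $w\in v^\perp$ with $\ell\cdot T=\lambda(w)\cdot T$ for all test families.

After twisting, we may assume that $\eta$-stability is Simpson stability for a polarization $\cO(1)$. Fix $m\gg0$. Consider pairs $(F,\sigma)$ with $F$ semistable of class $v$ and $\sigma\in H^0(F(m))$, such that $\sigma\notin H^0(G(m))$ for every proper subsheaf $G$ with $\chi_\eta(G)=0$. They have a fine projective moduli space $\bP$ (\cite{LP2}; see also \cite[\S12.1]{JS}). For semistable $F,F'$ we have $\Ext^2(F,F')=\Hom(F',F(K))^*=0$. So the moduli stack of sheaves is smooth of dimension $\beta^2$. The space $\bP$ is open in a vector bundle over it, and is smooth of dimension $\beta^2+\chi(F(m))$.

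Given two pairs $(F,\sigma)$ and $(F',\sigma')$, let $I=[\cO(-m)\to F]$, placed in degrees $0$ and $1$. The map $\Hom(F,F')\to H^0(F'(m))$ is injective by the condition on $\sigma$. Hence $\Ext^i(I,F')=0$ for $i\neq0$, and we have an exact sequence
$$
0\to\Hom(F,F')\to H^0(F'(m))\to\Hom(I,F')\to\Ext^1(F,F')\to0.
$$
So the spaces $\Hom(I,F')$ form a vector bundle of rank $\dim\bP$ on $\bP\times\bP$, with a section given by $\sigma'$. The section vanishes exactly when some map $F\to F'$ takes $\sigma$ to $\sigma'$. Such a map is surjective by the condition on $\sigma'$, hence an isomorphism. Therefore the top Chern class of the bundle is a positive combination of the components of the diagonal, and it acts invertibly on $H^*(\bP,\QQ)$ as a correspondence. By the Grothendieck--Riemann--Roch theorem, the image of this action lies in the ring generated by the K\"unneth components of the Chern character of the universal sheaf. In particular, the pull-back of $c_1(\ell)$ to $\bP$ equals $\lambda(w)$ for some $w\in \mathrm K(S)_\QQ$.

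Finally, let $\cF$ be a test family. The subsheaves $G$ above form a bounded family. So for $m\gg0$, the excluded sections have codimension at least two in each $H^0(F(m))$. For every sufficiently ample line bundle $Q$ on $T$, a general section of $p_*(\cF(m))\otimes Q$ thus defines a map $T\to\bP$. It follows that
$$
\ell\cdot T=\deg p_!(\cF\otimes q^*w)+\chi(w\cdot v)\deg Q .
$$
Varying $Q$, we obtain $w\in v^\perp$ and $\ell\cdot T=\lambda(w)\cdot T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{picard}, the nef cone of $\bM$ consists of the classes $\lambda(w)$ which are nef in the sense of \S\ref{sec:test}. By Corollaries \ref{upper} and \ref{pencil} and Proposition \ref{chamber}, each of them is a nonnegative combination of $A$ and some $B_\xi$ with $\xi\in\Pi$. Conversely, $A$ is nef, and these $B_\xi$ are nef by Propositions \ref{positivity}, \ref{chamber} and \ref{rankone}. This proves the formula. Corollary \ref{upper}, applied to $\pm w$, also shows that $\lambda$ is injective on $W$.

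The class $D_\xi+\frac12\xi^2A$ is an affine function of $\xi$. So the nef cone is the closed cone over the epigraph of $\Phi(\xi)-\frac12\xi^2$ on $\Pi$. On a bounded set, this function is the maximum of finitely many of the rational affine functions $\chi_\xi(L)-\frac12\xi^2$. Since $\Gamma$ is finite, the cone is rational polyhedral whenever $\Pi$ is bounded. This happens if $\beta$ and $\Gamma$ span $N^1(S)_\RR$. By Lemma \ref{span}, it is enough that the components of the curves in $|\beta|$ span $N^1(S)_\RR$.

This is clear on the quadric. On a blow-up of $\PP^2$, it suffices that each $\beta-E_i$ be effective. If $K^2\ge2$, both $-K-E_i$ and $N$ are effective. If $K^2=1$ and $N\ne0$, then \eqref{standard} gives $\kappa\ge m_1$, and so
$$
h^0(\beta)=2+\tfrac12(3\kappa+N^2)>m_i+2=h^0(\beta|_{E_i}).
$$

There remains the case $K^2=1$, $\beta=-K$. Here $\Gamma$ is empty and $\Pi=\Xi$. The function $\Phi$ is periodic under the lattice $K^\perp$, so $\Phi(\xi)-\frac12\xi^2$ grows quadratically. Hence the cone is not polyhedral.
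\end{proof}

\begin{rema}
The proof shows that $\bM$ has Picard number $\dim\Pi+2$. When $\Pi$ is bounded, the extremal rays are spanned by $A$ and by the $B_\xi$ where $\xi$ is a vertex of the decomposition of $\Pi$ into the domains of linearity of $\Phi(\xi)-\frac12\xi^2$.
\end{rema}

\section{Other classes and other surfaces}

\subsection{Classes which are not ample}
For $\beta\cdot E=0$ and $n=1$, compare the following with \cite[Proposition 3.10]{CGKT}.

\begin{prop}\label{blowdown}
Let $S$ be a del Pezzo surface and $\beta$ a nonzero effective class with $g\ge1$. If $\bM$ is nonempty, it is isomorphic to a moduli space $\bM_{\eta'}(\beta',n')$ on a blow-down of $S$, where $\beta'$ is ample of positive genus.
\end{prop}

\begin{proof}
If $\beta$ is positive on all $(-1)$-curves, then it is nef and is not a multiple of a conic class, so it is ample. Otherwise, let $\pi:S\to S'$ contract a $(-1)$-curve $E$ with $a=-\beta\cdot E\ge0$. The class $\beta'=\pi_*\beta$ is nonzero and has genus $g+\frac12a(a+1)$. After twisting by a multiple of $E$, we have $\eta=\pi^*\eta'-\epsilon E$ with $0\le\epsilon<1$. By induction, it suffices to show that $\bM$ is isomorphic to $\bM'=\bM_{\eta'}(\beta',n)$.

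For a torsion sheaf $G$ on $S$, we have
$$
\chi_\eta(G)=(1-\epsilon)\chi_{\eta'}(R\pi_*G)+\epsilon\chi_{\eta'}(R\pi_*G(E))\le(1-\epsilon)\chi_{\eta'}(\pi_*G)+\epsilon\chi_{\eta'}(\pi_*G(E)).
$$
A pure one-dimensional sheaf $F'$ on $S'$ has a two-term locally free resolution. So $L\pi^*F'=\pi^*F'$ is pure, and $\pi_*\pi^*F'=\pi_*(\pi^*F'(E))=F'$. The inequality shows that $\pi^*F'$ is semistable if $F'$ is. The converse follows by pulling back saturated subsheaves.

Put $R=\cO_E(-1)$, so that $\chi_\eta(R)=-\epsilon$. Let $G\neq R$ be a stable factor of $F\in\bM$. By stability, $\Hom(G,R)=0$ and $\Ext^2(G,R)=\Hom(\cO_E,G)^*=0$. So $\Ext^1(G,R)$ has dimension $c_G=c_1(G)\cdot E$. The universal extension $\tilde G$ of $G$ by $R^{\oplus c_G}$ satisfies $R\Hom(\tilde G,R)=0$. By the decomposition $D^b(S)=\langle R,L\pi^*D^b(S')\rangle$ of \cite{Or}, we have $\tilde G=L\pi^*G'$ with $G'=R\pi_*\tilde G$. Pulling back the top cohomology shows that $G'$ is a sheaf. It is pure because $\Hom(\cO_E,\tilde G)=0$.

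If $\epsilon>0$, then $R$ is not a stable factor of $F$, so $a=0$ and all $c_G$ vanish. If $\epsilon=0$, then $R$ occurs exactly $a+\sum c_G$ times. In both cases the sheaves $\tilde G$ and $G'$ are semistable, and $F$ is S-equivalent to $R^{\oplus a}\oplus\bigoplus\pi^*G'$. Thus $F'\mapsto R^{\oplus a}\oplus\pi^*F'$ is a surjective morphism $\bM'\to\bM$. The functor $R\pi_*$ kills $R$ and takes $G$ to $G'$, so it defines a left inverse. Finally, $\bM$ is reduced because the moduli stack is smooth. So the two morphisms are inverse to each other.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
All stable factors are numerically proportional to $v$, so the classes $\lambda(w)$ with $w\in v^\perp$ descend to $\bM$. We will take $m_0\ge2$.

We first exclude both exceptions in Lemma \ref{connected}. In (ii), every curve has even degree and $\beta\cdot\gamma=2$. So $\gamma$ is a smooth conic and $g=0$. In (i), $\gamma$ is a line with $\gamma^2=0$, which is impossible under (a) or (c). It is impossible under (b) too, since $K+\beta$ is then effective while $(K+\beta)\cdot\gamma=-1$. A member of a Lefschetz pencil in $|\beta|$ has at most one node, so it is integral. Hence Corollary \ref{upper} applies.

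Next we prove \eqref{goal}, which shows that $B_\xi$ is nef for $\xi\in\Pi'$. In (a) and (c) we use the Bogomolov inequality $\Delta(V)\ge0$ (\cite[Theorem 3.4.1]{HL}).

\medskip
\textbf{Case (a).} Let $h$ be the ample generator of $\Lambda$. Write $\beta\equiv dh$ and $\xi+\frac12K=bh$. If $d\ge2$, there is an integer $k$ with $\frac{d-1}2\le|k-b|\le\frac d2$. So $\Psi\ge\beta^2/16$, and \eqref{hodge} concludes. If $d=1$, let $k$ be an integer nearest to $b$, so that $kh\in\cL$. Write $c_1(V)\equiv ch$, where $|c-rb|\le\frac12$. If $|k-b|<|\frac cr-b|$, then $|rk-c|<1$ and so $k=\frac cr$, which is absurd. Hence $y(V)^2\le\Psi$.

\medskip
\textbf{Case (b).} The surface is $\PP^2$ or a blow-up of a Hirzebruch surface in at most seven points, so it is a specialization of del Pezzo surfaces. This identifies the Picard lattices and the canonical classes, and $\beta$ is ample on the general fiber. In particular $K\cdot\beta<0$, so $\chi(V,V)\le1$. The rest of the proof of Proposition \ref{rankone} is numerical and applies unchanged.

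\medskip
\textbf{Case (c).} Choose a compact set $\Omega\subset\Lambda_\RR$ meeting every coset of $\Lambda$. Choose an integer $c\ge1$ such that $cH_0\pm x$ is nef and $-x^2\le c$ for all $x\in\Omega$, and put $m_0=11c$. Then $\beta^2\ge m_0H_0\cdot\beta$. So $|x\cdot\beta|$ and $-x^2$ are at most $\beta^2/11$ on $\Omega$, and $\delta(\beta)\le\frac2{11}\beta^2\le\frac3{16}\beta^2$. By \eqref{psi} and \eqref{hodge}, $\Psi\ge\beta^2/16\ge y(V)^2$.

\medskip
It remains to show that $D_\xi+sA$ is not nef for $\xi\in\Xi\setminus\Pi'$. There is no such $\xi$ in case (a), so all sheaves in $\bM$ are stable. Put $\xi_t=(1-t)\eta+t\xi$. Let $\theta(t)$ be the maximum of $\chi_{\xi_t}(G)$ over all nonzero proper subsheaves $G$ of sheaves in $\bM$. Only finitely many numerical classes $c_1(G)$ occur, so $\theta$ is convex and piecewise linear, with $\theta(0)<0<\theta(1)$.

Let $t_1\in(0,1)$ be its zero. Choose $t<t_1$ and $F_1\subset F\in\bM$ such that $F_1$ attains the maximum on $[t,t_1]$. Then $\chi_\xi(F_1)>0$, so $F_2=F/F_1$ has dimension one. By maximality, $F_1$ and $F_2$ satisfy the hypotheses of Lemma \ref{test}(3) at $\xi_t$. Since $c_1(F_1)\cdot c_1(F_2)\ge2$, there is a line in $\PP\Ext^1(F_2,F_1)$ through $F$.

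The general member of this line is $\eta$-stable. Let $F'$ be any member. By Langton's theorem, the general members also have a limit $F''\in\bM$ at the same point, and semicontinuity gives a nonzero map $F''\to F'$. The sheaf $F'$ is $\xi_t$-semistable, and $F''$ is $\xi_t$-stable because $\theta(t)<0$. So this map is an isomorphism. The line is therefore a test family, and $D_\xi+sA$ has degree $-\chi_\xi(F_1)<0$ on it. \qed

\begin{rema}\label{k3}
Very ampleness alone does not suffice. Let $S$ be a quartic K3 surface whose Picard group has an orthogonal basis $\beta,\alpha$, where $\beta$ is the hyperplane class and $\alpha^2=-16$. Take $n=1$. All curves in $|\beta|$ are integral, so $\Pi'=\Xi$. For $\xi=\frac14\beta+\frac12\alpha$ and $L\in\cL$, we have $(L-\xi)^2\le1-4$, so $\Phi(\xi)\le\frac12$. By Mukai's isometry (see \cite{BM2}), the Beauville--Bogomolov square of $D_\xi+sA$ is $2s-2$. Thus $B_\xi$ has negative square and is not nef.
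\end{rema}

\subsection{The plane and the quadric}

\begin{exam}\label{plane}
Let $S=\PP^2$ and $\beta=dh$ with $d\ge3$. Then $\Pi$ is the point $\xi=\frac ndh$. Writing $\|\cdot\|$ for the distance to the nearest integer, we get
$$
\Phi(\xi)=\frac12\Bigl(\frac d2-\Bigl\|\frac nd+\frac{d-3}2\Bigr\|\Bigr)^2-\frac18 .
$$
For $n=1$, let $D=\lambda(-d\cO+\cO_l)$ for a line $l$, as in \cite{CC}. Then $dD_\xi=D+\frac{d-1}{2d}A$, and
$$
dB_\xi=
\begin{cases}
D+\frac{d(d^2-2d+4)}8A,&\text{if $d$ is even},\\[2pt]
D+\frac{(d-1)(d^2+d-4)}8A,&\text{if $d$ is odd}.
\end{cases}
$$
This is the extremal divisor $B$ found in \cite{CC}.
\end{exam}

\begin{exam}
Let $S=\PP^1\times\PP^1$, $\beta=(d,d)$ with $d\ge3$, and $n=1$, with Simpson stability for any polarization. Then $0<\eta\cdot\gamma<1$ for all $\gamma\in\Gamma$, and both rulings lie in $\Gamma$. So $\Pi$ is the segment of classes $\xi=(x,y)$ with $x,y\ge0$ and $x+y=\frac1d$. The bundle $L=\cO(k-1,l-1)$ lies in $\cL$ exactly when $1-d\le k+l\le d$, and
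$$
4\chi_\xi(L)=\bigl(k+l-\tfrac1d\bigr)^2-(k-l-x+y)^2.
$$
The maximum is attained for $k+l=d$ and $|k-l|\le1$. If $d$ is even, the nef cone therefore has three extremal rays, spanned by $A$, $B_{(1/d,0)}$ and $B_{(0,1/d)}$. If $d$ is odd, the maximizing line bundle changes at the midpoint of $\Pi$, and $B_{(1/2d,1/2d)}$ spans a fourth ray.
\end{exam}

\end{document}
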